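\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\CC}{\bm{C}}
\newcommand{\D}{\bm{D}}
\newcommand{\Fl}{\bm{F}}
\newcommand{\HH}{\bm{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
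\newcommand{\eroman}{\end{enumerate}}

\begin{document}

\title{Beth companions and epimorphisms of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Beth companion} of a quasivariety is an expansion by implicit operations in which all monomorphisms are regular. We give an algorithm that decides whether an arbitrary finitely generated quasivariety has a Beth companion, and computes the companion when there is one. It also decides whether monomorphisms are regular to begin with. For finitely generated varieties, we show that both problems are undecidable. Epimorphisms are harder still. The problem of whether they are surjective in the variety, or in the quasivariety, generated by a finite algebra is $\Pi^1_1$-complete. Hence Lawvere's problem of characterizing the algebraic theories with surjective epimorphisms has no arithmetical solution, even for theories of finite algebras.
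\end{abstract}

\maketitle

\section{Introduction}

Carai, Kurtzhals, and Moraschini proved in \cite{Rings} that adding weak inverses and weak prime roots to reduced commutative rings makes every monomorphism regular. In the terminology of \cite{Imp}, the resulting class is the \emph{Beth companion} of reduced commutative rings. A quasivariety has at most one Beth companion up to term equivalence, but it may have none, even when it is generated by a finite algebra. For example, the variety generated by a finite linearly ordered Heyting algebra has one exactly when that algebra has at most four elements \cite{Imp}. One would like to tell, from a description of a class, whether it needs such a completion and whether it admits one.

Behind this question lies an older one. In 1968 Lawvere asked for a characterization of the algebraic theories whose categories of algebras are balanced, that is, have only surjective epimorphisms \cite[p.~57]{Law}. Di Liberti and Reggio \cite{DR} record this problem as open.

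We determine which of these questions can be answered effectively for classes generated by a finite algebra, with no assumption on the algebra.

\subsection*{Three properties of dominions}
Let $\K$ be a quasivariety and $\B\leq\CC\in\K$. The \emph{dominion} $\dd_\K(\B,\CC)$ is the set of elements of $\CC$ on which any two homomorphisms from $\CC$ to a member of $\K$ agree, provided that they agree on $B$. When it equals $C$, we call $\B$ \emph{epic} in $\CC$. The quasivariety $\K$ has
\benroman
\item the \emph{strong ES property} when $\dd_\K(\B,\CC)=B$ for all $\B\leq\CC\in\K$, that is, when its monomorphisms are regular;
\item the \emph{ES property} when no member has a proper epic subalgebra, that is, when its epimorphisms are surjective;
\item the \emph{weak ES property} when its epimorphisms between finitely generated members are surjective.
\eroman
For algebraizable logics, these correspond to the projective, the infinite, and the finite Beth definability property, respectively \cite{BH,Hoo}.

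\subsection*{The main results}
Let $\QQQ(\A)$ and $\VVV(\A)$ be the quasivariety and the variety generated by an algebra $\A$. We prove every entry of the following table. The input is a finite algebra $\A$ in an arbitrary finite language.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
 & $\QQQ(\A)$ & $\VVV(\A)$\\ \hline
existence of a Beth companion & decidable & undecidable\\
strong ES property & decidable & $\Pi^0_1$-complete\\
weak ES property & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
ES property & $\Pi^1_1$-complete & $\Pi^1_1$-complete\\ \hline
\end{tabular}
\end{center}

The positive entries come from a bound on arities. For a quasivariety generated by algebras with at most $k$ elements, only the implicit operations of arity at most $\binom{k+2}{2}$ matter. As a result, its Beth companion, if any, is finitely generated, has a finite language, and can be computed (Theorem~\ref{T:decidable}). The first two entries for varieties are Theorem~\ref{T:varieties}.

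The last two rows are Theorem~\ref{T:ES}. A $\Pi^1_1$-complete set is not arithmetical, nor even hyperarithmetical. Therefore no condition that quantifies only over finite objects, such as terms, formulas, equational proofs, and finite algebras, and tests them effectively, can characterize the varieties with the ES property. In this sense Lawvere's problem has a negative answer. We also obtain a finitely generated variety that has the weak ES property but not the ES property (Corollary~\ref{C:separation}).

\subsubsection*{Related work}
The closest earlier result is Campercholi's theorem that the ES property is decidable for the variety and the quasivariety generated by finitely many finite algebras with a common near unanimity term \cite{Camp}. Theorem~\ref{T:ES} shows that this hypothesis cannot be dropped. Further criteria and algorithms under structural hypotheses appear in \cite{Weak,Imp,FM}. The ES and weak ES properties were separated in \cite{BMR} by a variety of Heyting algebras that is not finitely generated. We use the notion of Beth companion from \cite{Imp,Rings}, rather than the categorical one from \cite{DR}.

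Undecidable properties of finite algebras are known from the work of McKenzie \cite{McK}, but we do not use his constructions. We borrow two devices from database theory: flooding rules, in the style of Gaifman, Mairson, Sagiv, and Vardi \cite{GMSV}, and the reading of grammars as queries on labelled paths, as in Shmueli \cite{Shm}. Identifying variables by the pigeonhole principle is a classical method of clone theory (see, e.g., \cite{BW}).

\section{Implicit operations}

Languages are finite, except possibly for the expansions $\LL_\F$ defined below, and algebras are nonempty. If $\GG$ is a finite set of finite algebras, then $\QQQ(\GG)=\ISP(\GG)$ and $\VVV(\GG)$ is locally finite.

A \emph{pp formula} is an existentially quantified conjunction of equations. A pp formula $\varphi(x_1,\dots,x_n,y)$ with $n\geq1$ is said to have \emph{arity} $n$. It is \emph{functional} in a class $\K$ when
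\[
\K\vDash\varphi(\bar x,y)\wedge\varphi(\bar x,y')\to y\approx y'.
\]
It then defines a partial operation that is preserved by the homomorphisms between members of $\K$, called an \emph{implicit operation}. A term $t$ \emph{interpolates} $\varphi$ in $\K$ when $\K\vDash\varphi(\bar x,y)\to y\approx t(\bar x)$. Both conditions are equivalent to quasiequations, so they can be checked on a generating class of a quasivariety.

\begin{Theorem}[{\cite[Thm.~1]{Bac}, \cite[Thm.~3.2]{Camp}}]\label{T:Bacsich}
Let $\K$ be a quasivariety and $\B\leq\CC\in\K$. Then $c\in\dd_\K(\B,\CC)$ if and only if $\CC\vDash\varphi(\bar b,c)$ for some tuple $\bar b$ in $B$ and some pp formula $\varphi$ functional in $\K$.
\end{Theorem}

The next consequence is well known.

\begin{Corollary}\label{C:interpolation}
A quasivariety $\K$ has the strong ES property if and only if every pp formula functional in $\K$ is interpolated by a term.
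\end{Corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{T:Bacsich}. For necessity, take the algebra presented in $\K$ by the variables and the equations of $\varphi(\bar x,y)$. There $y$ lies in the dominion of the subalgebra generated by $\bar x$, so $y=t(\bar x)$ for some term $t$. This term interpolates $\varphi$.
\end{proof}

We recall some notions from \cite{Imp}. Let $\K$ be a quasivariety in a language $\LL$. A functional pp formula $\varphi$ is \emph{extendable} when, for every tuple $\bar b$ in every $\B\in\K$, some extension of $\B$ in $\K$ satisfies $\exists y\,\varphi(\bar b,y)$. Given a set $\F$ of extendable formulas, $\LL_\F$ is $\LL$ together with a new function symbol for each member of $\F$. For $\GG\subseteq\K$, the class $\GG[\LL_\F]$ consists of those members of $\GG$ on which all formulas of $\F$ define total operations, expanded with these operations.

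\begin{Definition}
A \emph{Beth companion} of $\K$ is a class of the form $\mathbb{S}(\K[\LL_\F])$ that has the strong ES property.
\end{Definition}

The class $\mathbb{S}(\K[\LL_\F])$ is always a quasivariety, and every member of $\K$ is a subalgebra of the reduct of a member of $\K[\LL_\F]$ \cite[Prop.~8.1 and Thms.~8.4 and 10.3]{Imp}. As pp formulas are preserved by products and homomorphisms, $\K[\LL_\F]$ is closed under products, and $\LL$-homomorphisms between its members preserve the new operations. Taking $\F=\emptyset$ shows that a quasivariety with the strong ES property is its own Beth companion.

\begin{Proposition}\label{P:upper}
For both $\K=\QQQ(\A)$ and $\K=\VVV(\A)$, the strong and the weak ES property are $\Pi^0_1$ conditions on the finite algebra $\A$, and the ES property is a $\Pi^1_1$ condition.
\end{Proposition}

\begin{proof}
The finitely generated free algebras of $\K$ are finite and computable, so we can list the $n$-generated members of $\K$ for each $n$. Dominions in a finite $\CC\in\K$ are then computable, because the codomain of a pair of homomorphisms can be taken to be generated by their images. Failures of the weak ES property occur in finite members. By Theorem~\ref{T:Bacsich} and local finiteness, so do failures of the strong one. This gives the first assertion.

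If $\B<\CC$ is epic, then by Theorem~\ref{T:Bacsich} the same holds for a countable elementary substructure of the pair $\langle\CC,B\rangle$. Moreover, $\CC\in\K$ if and only if its finitely generated subalgebras are finite members of $\K$. Lastly, $c\in\dd_\K(\B,\CC)$ if and only if $c\in\dd_\K(\B\cap\CC_0,\CC_0)$ for some finite $\CC_0\leq\CC$ that meets $B$. These conditions are arithmetical in a code of a countable pair, so the failure of the ES property is $\Sigma^1_1$.
\end{proof}

\section{Finitely generated quasivarieties}

This section is devoted to our positive result.

\begin{Theorem}\label{T:decidable}
Given a finite set $\GG$ of finite algebras, it is decidable whether $\QQQ(\GG)$ has the strong ES property and whether it has a Beth companion. If it has a Beth companion, then it has one that is finitely generated and has a finite language, and generators for it can be computed.
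\end{Theorem}

Fix a bound $k\geq1$ on the size of the members of $\GG$, and put
\[
\K=\QQQ(\GG)\quad\text{and}\quad N=\binom{k+2}{2}.
\]
The key step is the following.

\begin{Proposition}\label{P:arity}
If every functional pp formula of arity at most $N$ is interpolated by a term in $\K$, then $\K$ has the strong ES property.
\end{Proposition}

\begin{proof}
We verify the condition of Corollary~\ref{C:interpolation} by induction on the arity. Let $\varphi(x_1,\dots,x_n,y)$ be functional, with $n>N$. For $1\leq i<j\leq k+1$, substituting $x_i$ for $x_j$ in $\varphi$ gives a functional formula of arity $n-1$. Let $t_{ij}(\bar x)$ be a term that interpolates it. Then
\begin{equation}\label{E:minor}
\K\vDash\varphi(\bar x,y)\wedge x_i\approx x_j\to y\approx t_{ij}(\bar x).
\end{equation}
With new variables $u_{ij}$, define
\[
\psi(x_1,\dots,x_{k+1},\bar u,y)=\exists x_{k+2},\dots,x_n\Big(\varphi(\bar x,y)\wedge\bigwedge_{i<j}u_{ij}\approx t_{ij}(\bar x)\Big).
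\]
Its arity is $k+1+\binom{k+1}{2}=N$. In a member of $\GG$, any values of $x_1,\dots,x_{k+1}$ satisfy $x_i=x_j$ for some $i<j$, and then $\psi$ forces $y=u_{ij}$ by \eqref{E:minor}. Thus $\psi$ is functional in $\GG$, hence in $\K$, and some term $s$ interpolates it. Substituting $t_{ij}(\bar x)$ for $u_{ij}$ in $s$ gives a term that interpolates $\varphi$.
\end{proof}

To recognize extendable formulas, we need well chosen generators.

\begin{Proposition}\label{P:retracts}
From $\GG$ one can compute a set $\GG'\subseteq\mathbb{S}(\GG)$ that generates $\K$ and whose members are retracts of all their extensions in $\K$.
\end{Proposition}

\begin{proof}
As long as some generator $\A$ embeds into a product of other generators and proper subalgebras of $\A$, replace $\A$ by its proper subalgebras. This does not change $\K$. The process terminates, since each step replaces an algebra by finitely many smaller ones. Let $\GG'$ be the result.

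Suppose that $\A\in\GG'$ and $\A\leq\CC\in\K$. The homomorphisms from $\CC$ to members of $\GG'$ separate the points of $A$. Since $\A$ cannot be replaced, one of them is a map $h\colon\CC\to\A$ with $h[A]=A$. Then $h{\upharpoonright}_A$ is an automorphism, and $(h{\upharpoonright}_A)^{-1}\circ h$ is a retraction.
\end{proof}

From now on in this section we assume that $\GG=\GG'$. Call a functional pp formula \emph{total} when it defines a total operation on every member of $\GG$. Total formulas are extendable, because they define total operations on products of members of $\GG$. Extendable formulas are total, because retractions preserve pp formulas. Up to equivalence in $\GG$, there are finitely many total formulas of arity at most $N$. Let $\F$ be a set of representatives.

\begin{Proposition}\label{P:companion}
The following are equivalent:
\benroman
\item $\K$ has a Beth companion;
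\item for every functional pp formula $\varphi(\bar x,y)$ of arity at most $N$ there is $\psi(\bar x,y)\in\F$ such that $\GG\vDash\varphi\to\psi$;
\item $\QQQ(\GG[\LL_\F])$ is a Beth companion of $\K$.
\eroman
\end{Proposition}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\M=\mathbb{S}(\K[\LL_{\mathcal E}])$ be a Beth companion. The formulas in $\mathcal E$ are total, so $\M$ contains an expansion of each member of $\GG$. The reducts of members of $\M$ lie in $\K$, so $\varphi$ is functional in $\M$ and is interpolated there by a term $t$. Unnest the equation $y\approx t(\bar x)$ and replace the new symbols by their definitions. The result is a total pp formula of $\LL$ that $\varphi$ implies in $\GG$.

(ii)$\Rightarrow$(iii): The reduct of a member of $\K[\LL_\F]$ embeds into a product of members of $\GG$, and the embedding preserves the new operations. Hence $\mathbb{S}(\K[\LL_\F])=\QQQ(\GG[\LL_\F])$. In $\GG[\LL_\F]$, each functional pp formula of $\LL_\F$ is equivalent to one of $\LL$. If its arity is at most $N$, then by (ii) a basic operation interpolates it. Now apply Proposition~\ref{P:arity} to $\GG[\LL_\F]$.

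The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:decidable}]
We recall the classical test for pp definability \cite{Gei}. Given relations $R_{\A}\subseteq A^r$ for $\A\in\GG$, let $\bm P$ be the product with one factor $\A$ for each pair $\langle\A,\bar a\rangle$ with $\bar a\in R_{\A}$. Let $\bar c\in P^r$ be the tuple whose projection to that factor is $\bar a$. The operation tables of $\bm P$ give a pp formula $\delta(\bar x)$ stating that some homomorphism from $\bm P$ sends $\bar c$ to $\bar x$. This formula holds on every $R_{\A}$. Any other pp formula with this property holds of $\bar c$, so it is implied by $\delta$. Thus the family $\langle R_{\A}:\A\in\GG\rangle$ is pp definable if and only if $\delta$ defines it.

We can therefore list the functional pp formulas of arity at most $N$ up to equivalence in $\GG$, and select the total ones. We can also list the term operations of these arities. Corollary~\ref{C:interpolation} and Propositions~\ref{P:arity} and \ref{P:companion} reduce the theorem to comparing these finite lists.
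\end{proof}

Theorem~\ref{T:decidable} also covers finitely generated congruence distributive varieties, since for them $\VVV(\A)=\QQQ(\mathbb{HS}(\A))$ by J\'onsson's Lemma.

\section{Algebras over Boolean rings}

Both undecidability proofs use algebras with finitely many sorts, all of them nonempty. We write $C_S$ for the elements of sort $S$ of an algebra $\CC$.

Sorts can be eliminated in a standard way (see, e.g., \cite{Barr}). If the sorts are $S_1,\dots,S_m$, let $\CC^\sharp$ have universe $C_{S_1}\times\dots\times C_{S_m}$ and the following operations. One $m$-ary operation takes the $i$-th coordinate of its value from its $i$-th argument. For each $r$-ary operation $f$ of $\CC$ with values in $S_j$, an $(r+1)$-ary operation replaces the $j$-th coordinate of its first argument by the value of $f$ at the appropriate coordinates of the other arguments.

Nonempty subsets, equivalence relations, and maps that are compatible with the first operation split coordinatewise. Hence $\CC\mapsto\CC^\sharp$ induces bijections on subalgebras, congruences, and homomorphisms. It also preserves products and finiteness. It therefore identifies $\ISP(\A)$ with $\QQQ(\A^\sharp)$ and $\mathbb{HSP}(\A)$ with $\VVV(\A^\sharp)$ for finite $\A$, and it respects dominions. We make this identification throughout.

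Boolean rings are unital, and $2$ is the two-element one. For tuples $\bar a,\bar b$ in a Boolean ring, put
\[
[\bar a=\bar b]=\prod_i(1+a_i+b_i).
\]
Then $e\cdot[\bar a=\bar b]=e$ if and only if $e\bar a=e\bar b$.

\begin{Definition}
A \emph{scheme} is a finite many-sorted language with a distinguished sort $Z$, a \emph{dimension} $n_S\geq1$ for each sort $S$, where $n_Z=1$, and an interpretation of each operation symbol by a tuple of ring terms. It assigns to every Boolean ring $R$ an algebra $\D(R)$ whose sort $S$ is $R^{n_S}$. We require the operations to include the ring operations on $Z$ and the $n_S$ coordinate maps $S\to Z$. A \emph{flag algebra} is a finite algebra in this language whose sort $Z$ is a singleton.
\end{Definition}

For an element $c$ of an algebra in such a language, let $\pi(c)$ be its tuple of coordinates.

\begin{Proposition}\label{P:scheme}
Let $\Fl$ be a flag algebra and $\CC\in\VVV(\D(2)\times\Fl)$.
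\benroman
\item $C_Z$ is a Boolean ring and $\pi\colon\CC\to\D(C_Z)$ is a homomorphism.
\item If $\B\leq\CC$ and $z\in C_Z-B_Z$, then two homomorphisms $\CC\to\D(2)$ agree on $\B$ and differ at $z$.
\item $\D(R)\in\ISP(\D(2))$ for every Boolean ring $R$.
\eroman
\end{Proposition}

\begin{proof}
Item (i) is expressed by equations of sort $Z$, which hold in both $\D(2)$ and $\Fl$. For (ii), Stone duality gives two ring homomorphisms $C_Z\to2$ that agree on $B_Z$ and differ at $z$. Apply them coordinatewise and compose with $\pi$. Item (iii) holds because $R$ embeds into a power of $2$.
\end{proof}

\section{Epimorphisms}

Our next goal is the following.

\begin{Theorem}\label{T:ES}
The set of finite algebras $\A$ such that $\QQQ(\A)$ has the ES property is $\Pi^1_1$-complete, and the set of those such that $\QQQ(\A)$ has the weak ES property is $\Pi^0_1$-complete. The same holds for $\VVV(\A)$.
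\end{Theorem}

We will encode a logic program in a finite algebra, with facts as elements and rules as operations. An extension will be epic exactly when each of its new facts follows from other facts of the extension. A proper epic extension then amounts to an infinite regress of justifications.

\subsection{Programs}
A \emph{database} consists of a Boolean ring $R$ and nonempty sets $E\subseteq R^2$ and $X\subseteq R$. A \emph{$0$-step} leads from $a$ to $b$, where $\langle a,b\rangle\in E$. A \emph{$1$-step} leads from $a$ to $a+v$, where $v\in X$. A \emph{walk} is a sequence of consecutive steps, and its \emph{label} is the corresponding binary word. A walk is \emph{recurrent} when it has infinitely many $0$-steps.

A \emph{program} has finitely many \emph{predicates}, distinct from $E$ and $X$ and including a nullary predicate $G$. It has finitely many \emph{rules}
\[
P(\bar\ell)\leftarrow P_1(\bar\ell_1),\dots,P_m(\bar\ell_m),
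\]
where $P$ is a predicate, each $P_i$ is a predicate or one of $E$ and $X$, and the arguments are sums of variables. For every predicate $P$, the rules must include the \emph{flooding rule} $P(\bar z)\leftarrow G$, with distinct variables $\bar z$. In particular, $G\leftarrow G$ is a rule.

The \emph{provable} facts over a database form the least set that contains its $E$-facts and $X$-facts and is closed under the rules, with variables ranging over $R$. The database is \emph{accepted} when $G$ is provable. In that case all facts about the predicates are provable.

A program determines a scheme with a sort $Z$, a sort $E$ of dimension $2$, a sort $X$ of dimension $1$, and a sort $P$ of dimension $n+2$ for each $n$-ary predicate $P$. The coordinates $\langle e,t,\bar u\rangle$ of an element of sort $P$ are its \emph{support}, \emph{clock}, and \emph{data}. The additional operations are as follows.
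\begin{itemize}
\item Each predicate sort has a constant $0$, the zero tuple.
\item Each predicate sort has a \emph{shift} $P\times X\to P$, given by
\[
\langle e,t,\bar u\rangle*v=\langle e,t+ev,\bar u\rangle.
\]
\item Each rule $\rho$ as above, with variables $\bar z$, has a \emph{rule operation} with values in $P$. Its arguments are $e,\bar z$ of sort $Z$, a pair $\langle t,t'\rangle$ of sort $E$, and elements $y_i$ of sort $P_i$. It is given by
\[
\rho(e,\bar z,\langle t,t'\rangle,y_1,\dots,y_m)=e\cdot\prod_{i}[y_i=\bar a_i]\cdot\langle1,t,\bar\ell(\bar z)\rangle,
\]
where $\bar a_i=\langle1,t',\bar\ell_i(\bar z)\rangle$ if $P_i$ is a predicate, and $\bar a_i=\bar\ell_i(\bar z)$ otherwise.
\end{itemize}

Let $\Fl$ be the flag algebra whose sorts other than $Z$ are $\{0,1\}$, in which $y*x=y$ and the constants of predicate sorts and the rule operations have value $0$. The \emph{algebra of the program} is $\A=\D(2)\times\Fl$. It satisfies $(y*x)*x\approx y$, and $\D(2)$ embeds into it. Throughout this section, $\K$ denotes either $\QQQ(\A)$ or $\VVV(\A)$.

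\begin{Theorem}\label{T:transfer}
The following hold for every program.
\benroman
\item If every (finite) database with a recurrent walk is accepted, then $\K$ has the (weak) ES property.
\item If some (finite) database over a nontrivial ring has a recurrent walk and is not accepted, then $\K$ lacks the (weak) ES property.
\eroman
\end{Theorem}

The proof rests on a description of epic subalgebras. An element of a predicate sort of $\CC\in\K$ is \emph{derived in} $\CC$ when it is obtained by finitely many shifts, possibly none, from the constant $0$ or from a value of a rule operation of $\CC$.

\begin{Proposition}\label{P:unique}
If $y$ and $y'$ are derived in $\CC\in\K$, have the same sort, and satisfy $\pi(y)=\pi(y')$, then $y=y'$.
\end{Proposition}

\begin{proof}
Write $y=\tau(1,\bar c)$, where $\tau(e,\bar w)$ is a term of the form
\[
0*w_1*\dots*w_n\qquad\text{or}\qquad\rho(ew_0,\dots)*w_1*\dots*w_n,
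\]
with $e$ occurring only where shown. Write $y'=\tau'(1,\bar c)$ in the same way. In $\D(2)$ we have $\tau(e,\bar w)=e\cdot\tau(1,\bar w)$, and likewise for $\tau'$. Let $\delta(\bar w)$ be the term $[\pi\tau(1,\bar w)=\pi\tau'(1,\bar w)]$. The equation
\[
\tau(\delta(\bar w),\bar w)\approx\tau'(\delta(\bar w),\bar w)
\]
then holds in $\D(2)$. It also holds in $\Fl$, where both sides are $0$. So it holds in $\CC$. Since $\delta(\bar c)=1$, we get $y=y'$.
\end{proof}

\begin{Proposition}\label{P:epic}
Let $\B\leq\CC\in\K$. Then $\B$ is epic in $\CC$ if and only if every element of $\CC$ outside $\B$ is derived in $\CC$. In that case $\B$ contains all elements of sorts $Z$, $E$, and $X$.
\end{Proposition}

\begin{proof}
Suppose that every element outside $\B$ is derived, so that $B_Z=C_Z$. Two homomorphisms that agree on $\B$ send a derived element to derived elements with the same coordinates. By Proposition~\ref{P:unique}, they are equal.

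Conversely, let $\B$ be epic. Then $B_Z=C_Z$ by Proposition~\ref{P:scheme}(ii). Moreover, any two homomorphisms $f,g\colon\CC\to\Fl$ that agree on $\B$ are equal. For $\K=\VVV(\A)$ this holds because $\Fl\in\K$. For $\K=\QQQ(\A)$, either $\CC$ is trivial or it has a homomorphism $h$ to $\D(2)$, and we compare the maps $\langle h,f\rangle$ and $\langle h,g\rangle$ into $\A$.

The characteristic function of the set of elements of sorts $E$ and $X$ outside $\B$ is a homomorphism to $\Fl$ that agrees with the zero homomorphism on $\B$. So this set is empty. Next, let $U$ be the set of elements of predicate sorts that are neither in $\B$ nor derived. Since $B_X=C_X$, the complement of $U$ is closed under shifts. As shifts are involutions, so is $U$. Furthermore, $U$ contains no constant and no value of a rule operation. Its characteristic function is therefore a homomorphism to $\Fl$, and $U$ is empty too.
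\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transfer}]
(i): Let $\B\leq\CC\in\K$ be epic, with $\CC$ finite in the weak case, and suppose that some $y_0$ lies outside $\B$. By Proposition~\ref{P:epic}, any $y_i$ outside $\B$ is obtained by shifts from a value of a rule operation, and one of the premises $y_{i+1}$ of that operation has a predicate sort and lies outside $\B$. This produces a sequence $y_0,y_1,\dots$

Let $\pi(y_i)=\langle e_i,t_i,\bar u_i\rangle$. Let $\langle s_i,s_i'\rangle$ be the coordinates of the distinguished argument of sort $E$ in the $i$-th rule operation, and let $v_i$ be the sum of the coordinates of the elements used in the subsequent shifts. The definition of the operations gives
\[
t_i=e_i(s_i+v_i),\qquad e_ie_{i+1}=e_i,\qquad e_it_{i+1}=e_is_i'.
\]
Put $e=e_0$, and consider the database over the ring $eC_Z$ given by
\[
E=\{e\pi(g):g\in B_E\}\quad\text{and}\quad X=\{e\pi(x):x\in B_X\}.
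\]
We have $et_i+ev_i=es_i$ and $es_i'=et_{i+1}$ for all $i$. Thus a recurrent walk starts at $et_0=t_0$, and the database is accepted.

\begin{Claim}
Let $P$ be a predicate. If $P(\bar u)$ is provable and a recurrent walk starts at $a$, then some $y$ of sort $P$ derived in $\B$ has $\pi(y)=\langle e,a,\bar u\rangle$.
\end{Claim}

\begin{proof}[Proof of the Claim]
We use induction on the proof of $P(\bar u)$, for all $a$ at once. Let its last step apply the rule $\rho$ at $\bar z$. The beginning of the walk provides $x_1,\dots,x_n\in B_X$ and $g\in B_E$, with $\pi(g)=\langle t,t'\rangle$, such that $a+\sum_je\pi(x_j)=et$ and a recurrent walk starts at $et'$.

For a premise about a predicate, the induction hypothesis gives $w_i$ in $\B$ with $\pi(w_i)=\langle e,et',\bar\ell_i(\bar z)\rangle$. For a premise about $E$ or $X$, choose $w_i$ in $\B$ with $e\pi(w_i)=\bar\ell_i(\bar z)$. In both cases $e\cdot[\pi(w_i)=\bar a_i]=e$. Hence $\rho(e,\bar z,g,\bar w)$ has coordinates $\langle e,et,\bar u\rangle$. Shifting it by $x_1,\dots,x_n$ gives $y$.
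\end{proof}

Let $P$ be the sort of $y_0$. As $y_0$ is derived, $\bar u_0$ lies in $eC_Z$, and $P(\bar u_0)$ is provable by flooding. The Claim gives an element derived in $\B$ with the same coordinates as $y_0$. By Proposition~\ref{P:unique} it equals $y_0$, a contradiction.

(ii): Let $\langle R,E,X\rangle$ be such a database, and let $\B\leq\D(R)$ be generated by $R$, $E$, and $X$. A value of a rule operation has support $1$ only if $y_i=\bar a_i$ for all $i$, and shifts change neither support nor data. By induction on terms, every element of $\B$ of the form $\langle1,t,\bar u\rangle$ in a predicate sort $P$ has $P(\bar u)$ provable. So $\B$ contains none of the elements $\gamma_a=\langle1,a\rangle$ of sort $G$.

Let $\CC\leq\D(R)$ be generated by $\B$ and those $\gamma_a$ for which a recurrent walk starts at $a$. Then $\B<\CC\in\K$, and $\CC$ is finite if $R$ is. Suppose that such a walk begins with $1$-steps along $v_1,\dots,v_n$, followed by the $0$-step $\langle t,t'\rangle$. Then $\gamma_{t'}$ lies in $\CC$ and
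\[
\gamma_a=\rho(1,\langle t,t'\rangle,\gamma_{t'})*v_1*\dots*v_n,
\]
where $\rho$ is the rule $G\leftarrow G$. Thus the new generators are derived in $\CC$. The elements that are derived or lie in $\B$ form a subalgebra, so they exhaust $\CC$. By Proposition~\ref{P:epic}, $\B$ is epic in $\CC$.
\end{proof}

Both programs that we need contain the rules
\begin{equation}\label{E:S}
S(a,b)\leftarrow E(a,b),\qquad S(a,b+v)\leftarrow S(a,b),X(v).
\end{equation}
If $a_0,a_1,\dots$ are the sources of the successive $0$-steps of a recurrent walk, these rules prove every $S(a_j,a_{j+1})$.

\begin{Corollary}\label{C:separation}
Some finitely generated variety has the weak ES property and lacks the ES property.
\end{Corollary}

\begin{proof}
To \eqref{E:S} add the flooding rules and
\[
T(a,b)\leftarrow S(a,b),\qquad T(a,c)\leftarrow T(a,b),S(b,c),\qquad G\leftarrow T(a,a).
\]
Every finite database with a recurrent walk is accepted. A database in which $E$ is an infinite directed path and $X=\{0\}$ is not.
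\end{proof}

\subsection{Machines}
A \emph{machine} has finitely many counters, initially zero, and finitely many states, including an initial state $q_0$, an accepting state, and a rejecting state. Each state $q$ other than the last two carries one of the following instructions:
\begin{enumerate}[(a)]
\item increment counter $l$ and go to $q'$;
\item if counter $l$ is zero, go to $q'$, and otherwise decrement it and go to $q''$;
\item read the next input bit, and go to $q'$ if it is $0$ and to $q''$ if it is $1$.
\end{enumerate}
Such machines can simulate any algorithm that reads a stream of bits \cite{Min}.

The program of a machine has a predicate $Q_q(o,r,\bar u)$ for each state $q$, with one argument $u_l$ for each counter, together with $S$, $\Pos$, and $G$. The argument $o$ is an origin, $r$ is the position of the reading head, and counter $l$ holds the number of $S$-steps from $o$ to $u_l$. Write $\bar u[w]$ for $\bar u$ with $u_l$ replaced by $w$. The rules are \eqref{E:S}, the flooding rules,
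\[
Q_{q_0}(o,o,o,\dots,o)\leftarrow E(o,b),\qquad G\leftarrow Q_{\mathrm{accept}}(o,r,\bar u),
\]
and, according to the instruction at $q$,
\begin{align*}
\text{(a)}&& Q_{q'}(o,r,\bar u[w])&\leftarrow Q_q(o,r,\bar u),\,S(u_l,w),\\
&& \Pos(o,w)&\leftarrow Q_q(o,r,\bar u),\,S(u_l,w);\\
\text{(b)}&& Q_{q'}(o,r,\bar u[o])&\leftarrow Q_q(o,r,\bar u[o]),\\
&& Q_{q''}(o,r,\bar u[w])&\leftarrow Q_q(o,r,\bar u),\,\Pos(o,u_l),\,S(w,u_l);\\
\text{(c)}&& Q_{q'}(o,w,\bar u)&\leftarrow Q_q(o,r,\bar u),\,E(r,w),\\
&& Q_{q''}(o,r+v,\bar u)&\leftarrow Q_q(o,r,\bar u),\,X(v).
\end{align*}
Given a sequence $\bar n=\langle n_1,n_2,\dots\rangle$, call a finite binary word \emph{$\bar n$-sparse} when its $j$-th and $(j+1)$-th zeros, whenever they exist, have at least $n_j$ ones between them.

\begin{Proposition}\label{P:machine}
Let $\K$ arise from the program of a machine $M$.
\benroman
\item If $M$ accepts on every input stream with infinitely many zeros, then $\K$ has the ES property.
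\item If $M$ rejects without reading any input, then $\K$ lacks the weak ES property.
\item If $\bar n$ is nondecreasing and $M$ never accepts having read an $\bar n$-sparse word, then $\K$ lacks the ES property.
\eroman
\end{Proposition}

\begin{proof}
We apply Theorem~\ref{T:transfer}.

(i): Take a recurrent walk in a database, and let $a_0,a_1,\dots$ be the sources of its $0$-steps. Run $M$ on the label of the walk from $a_0$ on. Suppose that $M$ reaches state $q$ with counter values $c_1,\dots,c_m$, having read up to the vertex $r$. By induction on the run, $Q_q(a_0,r,a_{c_1},\dots,a_{c_m})$ is provable, and so is $\Pos(a_0,a_c)$ for every positive value $c$ that a counter has held so far. Since $M$ accepts, $G$ is provable.

(ii) and (iii): In case (ii), let $J=\mathbb Z/p\mathbb Z$, where $p$ exceeds all counter values in the run of $M$, and put $n_j=0$ for all $j$. In case (iii), let $J=\mathbb N$ and $n_0=0$. Take a Boolean ring $R$, finite in case (ii), with linearly independent elements $a_j$ and $v_{jh}$ for $j\in J$ and $1\leq h\leq n_j$. Let $X$ consist of $0$ and the $v_{jh}$, let $W$ be its linear span, and put
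\[
E=\Big\{\Big\langle a_j,\ a_{j+1}+\sum_hv_{j+1,h}\Big\rangle:j\in J\Big\}.
\]
This database has a recurrent walk. In case (iii), a walk from $a_i$ takes at least $n_{i+j}\geq n_j$ steps between its $j$-th and $(j+1)$-th $0$-steps. So in both cases $M$ never accepts having read the label of a walk from some $a_i$.

We prove the following together, by induction on proofs.
\begin{enumerate}[(1)]
\item If $S(u,w)$ is provable, then $u=a_j$ and $w\in a_{j+1}+W$ for some $j$.
\item If $Q_q(o,r,\bar u)$ is provable, then $o=a_i$ for some $i$, and $M$, having read the label of a walk from $o$ to $r$, reaches $q$ with counter values $c_l$ such that $u_l\in a_{i+c_l}+W$.
\item If $\Pos(o,w)$ is provable, then $o=a_i$ and $w\in a_{i+c}+W$ for some $i$ and some positive value $c$ of a counter in a run of $M$.
\item $G$ is not provable.
\end{enumerate}
The cosets $a_j+W$ are distinct. So, by the choice of $p$, a counter value $c$ is determined by $i$ and the coset $a_{i+c}+W$. The first rule in (b) therefore applies only when $c_l=0$. By (3), the second applies only when $c_l>0$, and then (1) places $w$ in $a_{i+c_l-1}+W$. In (a), statement (1) places $w$ in $a_{i+c_l+1}+W$. The rules in (c) extend the walk by one step, and the initial rule and \eqref{E:S} plainly respect the statements. By (2), the rule for the accepting state never applies, and by (4) neither do the flooding rules. Hence the database is not accepted.
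\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ES}]
By Proposition~\ref{P:upper}, only hardness remains to be shown.

Every $\Pi^1_1$ set has the form $\{m:T_m\text{ has no infinite branch}\}$ for a uniformly recursive sequence of trees $T_m\subseteq\mathbb N^{<\omega}$ \cite[Ch.~16]{Rog}. Given $m$, let $M$ behave as follows. On reading the $(j+1)$-th zero, it knows the numbers $b_1,\dots,b_j$ of ones between consecutive zeros. It accepts if $T_m$ has no node $\langle s_1,\dots,s_j\rangle$ with $s_i\leq b_i$ for all $i$, and otherwise it reads on.

If $T_m$ has no infinite branch, then by K\H{o}nig's Lemma $M$ accepts on every stream with infinitely many zeros. If $T_m$ has a branch $s_1,s_2,\dots$, then $M$ never accepts having read an $\bar n$-sparse word, where $n_j=\max\{s_1,\dots,s_j\}$. By Proposition~\ref{P:machine}, $\K$ has the ES property if and only if $T_m$ has no infinite branch.

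For the weak ES property, let $I$ be a recursively enumerable set. By the Recursion Theorem, we can compute from $m$ a machine $M$ that reads no input and runs two searches in parallel. One looks for $m$ in $I$. The other looks for a proper epic subalgebra of a finite member of the class $\K$ arising from $M$ itself. The machine rejects if the former search succeeds first, and accepts if the latter does.

By Proposition~\ref{P:machine}(i), $M$ cannot accept. If $m\in I$, it therefore rejects, and $\K$ lacks the weak ES property by Proposition~\ref{P:machine}(ii). If $m\notin I$, neither search succeeds, so $\K$ has the weak ES property.
\end{proof}

\section{Finitely generated varieties}

A finitely generated variety may have arbitrarily large subdirectly irreducible members, and then the pigeonhole argument of Proposition~\ref{P:arity} is unavailable. Our last result shows that no other algorithm can take its place.

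\begin{Theorem}\label{T:varieties}
It is undecidable whether the variety generated by a finite algebra has a Beth companion. The problem of whether it has the strong ES property is $\Pi^0_1$-complete.
\end{Theorem}

A \emph{linear grammar} $\Gamma$ over a finite alphabet $\Sigma$ has a start symbol $q_0$ and productions of the forms $q\to\sigma q'$, $q\to q'\sigma$, and $q\to\varepsilon$. The problem of whether its language $L(\Gamma)$ equals $\Sigma^*$ is $\Pi^0_1$-complete, since the nonhalting problem reduces to it \cite{BB}. So Theorem~\ref{T:varieties} follows from Proposition~\ref{P:upper} and the next result.

\begin{Theorem}\label{T:grammar}
From a linear grammar $\Gamma$ one can compute a finite algebra whose variety has the strong ES property if $L(\Gamma)=\Sigma^*$, and has no Beth companion otherwise.
\end{Theorem}

In this variety, every labelled path will identify two values attached to its ends, and a path labelled by a word of $L(\Gamma)$ will also identify them with a constant. A word outside $L(\Gamma)$ then defines an element implicitly without naming it.

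\subsection{Routes and tokens}
Add to $\Gamma$ a new nonterminal $g$ with the productions $g\to\varepsilon$ and $g\to\sigma g$ for all $\sigma\in\Sigma$. A nonterminal $q$ is \emph{final} when $q\to\varepsilon$ is a production.

We define a new scheme. It has an \emph{edge} sort $E_\sigma$ of dimension $3$ for each $\sigma\in\Sigma\cup\{\rhd,\lhd\}$. The coordinates $\langle e,s,t\rangle$ of an edge are its \emph{status}, \emph{source}, and \emph{target}. It also has a \emph{token} sort $Y_q$ of dimension $5$ for each nonterminal $q$, with coordinates $\langle e,a,b,c,d\rangle$. Each of these sorts has the zero tuple as a constant. For $q\in\{q_0,g\}$ there is a \emph{start operation} $E_\rhd\times E_\lhd\to Y_q$, given by
\[
\langle e,s,t\rangle,\langle e',s',t'\rangle\longmapsto\langle ee',s,t',t,s'\rangle.
\]
Each production containing a letter $\sigma$ has a \emph{production operation} $Y_q\times E_\sigma\to Y_{q'}$, given by
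\[
\langle e,a,b,c,d\rangle,\langle e',s,t\rangle\longmapsto
\begin{cases}
\langle ee'[c=s],a,b,t,d\rangle&\text{for }q\to\sigma q',\\
\langle ee'[d=t],a,b,c,s\rangle&\text{for }q\to q'\sigma.
\end{cases}
\]
Let $\Fl$ now be the flag algebra whose edge and token sorts are $\{0,1,2\}$ and whose constants in these sorts are $0$. Its start and production operations send $\langle i,j\rangle$ to $j$ if $j\neq0$, and to $i$ otherwise. This is the multiplication of the flip-flop monoid. Put
\[
\A_0=\D(2)\times\Fl\quad\text{and}\quad\mathsf U=\VVV(\A_0).
\]

\begin{Proposition}\label{P:U}
The variety $\mathsf U$ has the strong ES property.
\end{Proposition}

\begin{proof}
Let $\HH_0\leq\HH\in\mathsf U$. Proposition~\ref{P:scheme}(ii) handles the elements of sort $Z$. For the others, consider the subalgebra of $\HH\times\Fl$ consisting of all elements of sort $Z$ and the following pairs:
\begin{itemize}
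\item $\langle x,0\rangle$ for each edge or token $x$ in $\HH_0$;
\item $\langle x,1\rangle$ and $\langle x,2\rangle$ for each edge $x$ outside $\HH_0$ and for each token $x$.
\end{itemize}
Identify $\langle y,0\rangle$, $\langle y,1\rangle$, and $\langle y,2\rangle$ for every token $y$ of $\HH_0$. This is a congruence. Indeed, the three pairs have the same coordinates. A production operation with an edge of flag $0$ sends them to pairs over a single token of $\HH_0$, and one with an edge of nonzero flag sends them to the same pair.

For $l=1,2$, map $\HH$ to the quotient by giving flag $0$ to the edges of $\HH_0$, and flag $l$ to all other edges and all tokens. These maps are homomorphisms. They agree on $\HH_0$ and differ at every edge and token outside it.
\end{proof}

A \emph{route} in $\HH\in\mathsf U$ is a sequence of edges of sorts $E_\rhd,E_{\sigma_1},\dots,E_{\sigma_n},E_\lhd$, with $\sigma_i\in\Sigma$, in which every edge has status $1$ and the target of each edge is the source of the next. These $n+1$ common values are its \emph{inner vertices}, and its \emph{label} is $\sigma_1\cdots\sigma_n$. The route leads from the source of its first edge to the target of its last.

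For a token $y$ with coordinates $\langle e,a,b,c,d\rangle$, put $\ok(y)=e[c=d]$. We call $y$ \emph{successful} when its sort is final and $\ok(y)=1$. Production operations preserve the coordinates $a(y)$ and $b(y)$, and they consume a path from its two ends inwards. This gives the following observation.
\begin{enumerate}
\item[(R)] Let $y$ be a token of final sort obtained from a start operation by production operations. Then $y$ is successful if and only if the edges used, placed in the order of the letters in the derived word and between the two starting edges, form a route. This route leads from $a(y)$ to $b(y)$.
\end{enumerate}

\subsection{The variety}
Add a sort $W$, an operation $\kappa\colon Z\to W$, and an operation $k\colon Y_q\times Z\to W$ for each final $q$. Let $\lambda(y)=b(y)$ for $y$ of sort $Y_g$, and let $\lambda(y)=0$ for the other final sorts. Let $\K$ be the variety of algebras whose \emph{lower part}, obtained by deleting $W$, lies in $\mathsf U$, and which satisfy
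\begin{equation}\label{E:top}
k(y,\ok(y))\approx\kappa(a(y))\qquad\text{and}\qquad k(y,1)\approx\kappa(\lambda(y)).
\end{equation}
Every word is derivable from $g$. So by (R), in every member of $\K$,
\begin{equation}\label{E:route}
\text{if a route leads from $a$ to $b$, then }\kappa(a)=\kappa(b).
\end{equation}

For $\HH\in\mathsf U$, let $\Omega(\HH)$ be the set of formal expressions $\kappa(z)$ and $k(y,z)$ with arguments in $\HH$. Let $\sim$ be the equivalence relation generated by the instances of \eqref{E:top}. A member of $\K$ with lower part $\HH$ is the same thing as a set together with a map from $\Omega(\HH)/{\sim}$ to it. We write $\HH^+$ for the member whose sort $W$ is $\Omega(\HH)/{\sim}$ itself.

The relation $\sim$ is easy to describe. An expression $k(y,z)$ with $z\notin\{\ok(y),1\}$ is alone in its class. Call $\{a(y),\lambda(y)\}$ a \emph{link} when $y$ is successful. Then $\kappa(z)\sim\kappa(z')$ if and only if a possibly empty chain of links joins $z$ to $z'$.

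\begin{Proposition}\label{P:fg}
The variety $\K$ is generated by a finite algebra computable from $\Gamma$.
\end{Proposition}

\begin{proof}
Let $\A$ be the product of the algebras $\HH^+$ with $\HH\leq\A_0^{56}$ and of the member of $\K$ with trivial lower part and two elements of sort $W$. Then $\A\in\K$. We show that an equation failing in $\K$ fails in a factor of $\A$. If its sort is not $W$, it fails in $\A_0$, hence in $\A_0^{56}$. If one side is a variable of sort $W$, it fails in the last factor.

Otherwise, its sides give inequivalent expressions $\tau,\tau'\in\Omega(\bm T)$, where $\bm T$ is the free algebra of $\mathsf U$ on its variables. Collect the element $1$, the arguments of $\tau$ and $\tau'$, and the elements $\ok(y),a(y),\lambda(y)$ for each token $y$ among those arguments. There are at most $11$ such elements, so $55$ homomorphisms $\bm T\to\A_0$ separate them. Add the homomorphism that sends every variable to the constant $0$ of its sort. Together these give $h\colon\bm T\to\A_0^{56}$.

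The last component shows that neither $\bm T$ nor $h[\bm T]$ has a successful token. In both algebras, then, at most one equation of \eqref{E:top} applies from left to right to a given expression. Two expressions are equivalent exactly when they become equal after this rewriting. Since $h$ is injective on the collected elements, $h\tau\not\sim h\tau'$. So the equation fails in $h[\bm T]^+$.
\end{proof}

\begin{Proposition}\label{P:crossing}
Let $\B\leq\CC\in\K$. If every route of $\CC$ with an inner vertex in $\B$ has its label in $L(\Gamma)$, then $\dd_\K(\B,\CC)=B$.
\end{Proposition}

\begin{proof}
Let $\HH_0\leq\HH$ be the lower parts. Let $i_1,i_2\colon\HH\to\HH'$ be the pushout in $\mathsf U$ of two copies of $\HH$ over $\HH_0$, and let $r\colon\HH'\to\HH$ satisfy $ri_1=ri_2=\mathrm{id}$. Using $r$ and Proposition~\ref{P:U}, we see that
\begin{equation}\label{E:meet}
i_1(x)=i_2(x')\quad\text{implies}\quad x=x'\in H_0.
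\end{equation}
We refer to $i_1[\HH]$ and $i_2[\HH]$ as the \emph{copies}. They generate $\HH'$. Hence every edge of $\HH'$ lies in a copy, and every token is obtained by production operations from a token in a copy or from a value of a start operation. In particular, each end of a link lies in a copy.

For $\tau\in\Omega(\HH')$, let $|\tau|\in C_W$ be the value of $r\tau$ in $\CC$. It depends only on the class of $\tau$.

\begin{Claim}
If $\tau_1,\tau_2\in\Omega(\HH)$ and $i_1\tau_1\sim i_2\tau_2$, then $|i_1\tau_1|\in B_W$.
\end{Claim}

\begin{proof}[Proof of the Claim]
If $i_1\tau_1=i_2\tau_2$, the arguments of $\tau_1$ lie in $\HH_0$ by \eqref{E:meet}, and we are done. Otherwise, $i_l\tau_l\sim\kappa(z_l)$ for some $z_l$ in the $l$-th copy, for $l=1,2$, and a chain of links joins $z_1$ to $z_2$. If a vertex $z$ of the chain lies in both copies, then $|i_1\tau_1|=|\kappa(z)|\in B_W$ by \eqref{E:meet}.

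In the remaining case, some link $\{a(y),\lambda(y)\}$ of the chain is contained in neither copy. As $0$ lies in both copies, $y$ has sort $Y_g$. As production operations preserve $a(y)$ and $b(y)$, the token $y$ comes from a start operation applied to edges in different copies. By (R), it yields a route from $a(y)$ whose first and last edges lie in different copies. Some inner vertex of this route then lies in both copies.

The image of the route under $r$ thus has an inner vertex in $\B$, so its label belongs to $L(\Gamma)$. Derive this label from $q_0$ and apply (R) in $\HH'$. This shows that $\{a(y),0\}$ is a link. Hence $|i_1\tau_1|=|\kappa(0)|\in B_W$.
\end{proof}

Let $W'$ consist of two copies of $C_W$ glued along $B_W$, with inclusions $j_1$ and $j_2$. Give $\tau\in\Omega(\HH')$ the value $j_1|\tau|$ if its class meets $i_1[\Omega(\HH)]$, and the value $j_2|\tau|$ otherwise. This defines $\CC'\in\K$ with lower part $\HH'$. The pair $\langle i_1,j_1\rangle$ is a homomorphism $\CC\to\CC'$ by construction, and $\langle i_2,j_2\rangle$ is one by the Claim. By \eqref{E:meet}, they agree exactly on $\B$.
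\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:grammar}]
We use the algebra of Proposition~\ref{P:fg}. If $L(\Gamma)=\Sigma^*$, then $\K$ has the strong ES property by Proposition~\ref{P:crossing}.

Suppose that $\sigma_1\cdots\sigma_n\notin L(\Gamma)$. Every member of $\K$ has a least subalgebra. It consists of $0$ and $1$ in sort $Z$, the constants in the edge and token sorts, and $\kappa(0)$ and $\kappa(1)$ in sort $W$. We construct two algebras.

Choose a finite Boolean ring $R$ with distinct elements $z_0=0,z_1,\dots,z_n$ and an element $a\notin\{0,1\}$. Let $\HH_1\leq\D(R)$ be generated by the edges
\[
\langle1,a,z_0\rangle\in E_\rhd,\qquad\langle1,z_{i-1},z_i\rangle\in E_{\sigma_i},\qquad\langle1,z_n,a\rangle\in E_\lhd.
\]
Put $\CC_1=\HH_1^+$, and let $\B$ be its least subalgebra. These edges form the only route, so by (R) the only link is $\{a\}$. Thus $\kappa(a)\notin B$.

Now let $h,h'$ be homomorphisms from $\CC_1$ to the same member of $\K$. Since $z_0=0$, the image of the first edge under $h$, followed by the images of the other edges under $h'$, is a route from $h(a)$ to $h'(a)$. By \eqref{E:route}, $h$ and $h'$ agree at $\kappa(a)$. Hence
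\begin{equation}\label{E:nontrivial}
\kappa(a)\in\dd_\K(\B,\CC_1)-B.
\end{equation}

Next, let $\HH_2\leq\D(2)$ be generated by the four edges $\langle1,u,v\rangle\in E_\rhd$ with $u,v\in\{0,1\}$, and put $\CC_2=\HH_2^+$. It has no routes and no links, so $\kappa(0)\neq\kappa(1)$ in it. No extension of $\CC_2$ in $\K$ has a route with an inner vertex $v\in\{0,1\}$. Otherwise we could replace the part before $v$ by $\langle1,0,v\rangle$ or by $\langle1,1,v\rangle$, and \eqref{E:route} would give $\kappa(0)=\kappa(1)$.

Finally, suppose that $\M=\mathbb{S}(\K[\LL_\F])$ is a Beth companion of $\K$. Extend $\CC_1$ and $\CC_2$ to the reducts of algebras $\CC_1^*,\CC_2^*\in\K[\LL_\F]$. Let $\bm P$ be the reduct of $\CC_1^*\times\CC_2^*$, and let $\B_0$ be its least subalgebra. Projecting to the second factor shows that no route of $\bm P$ has an inner vertex in $\B_0$. So $\dd_\K(\B_0,\bm P)=B_0$ by Proposition~\ref{P:crossing}.

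By Theorem~\ref{T:Bacsich}, $B_0$ is then closed under the operations defined by $\F$. Its projection to the first factor is $B$, so $B$ is the universe of a subalgebra $\B^*$ of $\CC_1^*$. Since the reducts of members of $\M$ lie in $\K$ and $\M$ has the strong ES property,
\[
\dd_\K(\B,\CC_1)\subseteq\dd_\M(\B^*,\CC_1^*)=B.
\]
This contradicts \eqref{E:nontrivial}.
\end{proof}

\end{document}
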